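# Equivariant line bundles on Drinfeld's symmetric spaces and limits of discrete series for $\mathrm{GL}_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the equivariant line bundles on the semistable model $\hat{\mathbb H}$ of Drinfeld's symmetric space, in every dimension and over every $p$-adic field $K$. For $\mathrm{GL}_3(K)$ we prove an exact vanishing theorem for their mod $p$ cohomology. It reaches the singular weight $-2$, where the Euler characteristic of every compact quotient is zero. In this weight the duals of the global sections are nonzero, finitely presented, and generated by a supersingular Hecke eigenvector, and they lift to unitary Banach representations.

## Introduction

Let $K$ be a finite extension of $\mathbb Q_p$ with residue field $\mathbb F_q$, let $G=\mathrm{GL}_n(K)$, and let $\mathbb H$ be the complement of the $K$-rational hyperplanes in $\mathbb P^{n-1}$. The representations carried by homogeneous bundles on $\mathbb H$ were studied by Schneider–Stuhler [SS] and Orlik [Or]. Their integral structures on the model $\hat{\mathbb H}$ were studied by Teitelbaum [Te] and Grosse-Klönne [GK1] for $n=2$, and by Grosse-Klönne [GK2] for certain weights in any dimension.

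For $n=2$, Junger [Ju] classified the line bundles on $\hat{\mathbb H}$ that are equivariant under a subgroup of index $2$; see [AW] and [Li] for the generic fibre. He found that the positive bundles of weight $-1$ realize the supersingular representations when $K=\mathbb Q_p$. This weight is one step short of that of the canonical bundle, and its infinitesimal character is singular. It is thus the $p$-adic counterpart of a limit of holomorphic discrete series. We extend the classification to all $n$, and we construct these limits for $n=3$.

Put $[G]_n=\{g: v(\det g)\in n\mathbb Z\}$. The one-dimensional strata of the special fibre $\bar{\mathbb H}$ are projective lines. They form $n$ orbits under $[G]_n$, indexed by $i\in\mathbb Z/n$. A $[G]_n$-equivariant line bundle $\mathscr L$ therefore has $n$ degrees $k_i=\deg_i\mathscr L$.

**Theorem A.** *For all $n\ge2$ and all $K$, the degrees give an exact sequence*
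$$0\to \mathrm{Hom}([G]_n,\breve{\mathcal O}^\times)\to \mathrm{Pic}_{[G]_n}(\hat{\mathbb H})\to\Big\{(k_i)\in\mathbb Z^n:\ \sum k_i\equiv0 \pmod{q-1}\Big\}\to0 .$$
*The group $\mathrm{Pic}_G(\hat{\mathbb H})$ is generated by the characters and by $\Omega^{n-1}(\log)$.*

Following [Ju], we call $-\frac1{q-1}\sum k_i$ the *weight* of $\mathscr L$. An equivariant lattice in $\mathscr O(m)$ has weight $m$, and $\Omega^{n-1}(\log)$ has weight $-n$.

Now take $n=3$, and put $\mathcal N=\{ap^t: 0\le a\le p,\ t\ge0\}$.

**Definition.** A triple $(k_i)_{i\in\mathbb Z/3}$, or a line bundle with these degrees, is *good* if every $k_i\geq0$ and every interval $[q-k_i,\,k_{i+1}]$ meets $\mathcal N$.

A triple of non-negative integers is good as soon as
$$k_i+k_{i+1}\ge q-1+q/p\qquad\text{for all } i. \tag{1}$$
Indeed, each interval then contains a multiple of $q/p$ lying between $0$ and $q$.

**Theorem B.** *Let $n=3$, let $\mathscr L$ be good, and put $\bar{\mathscr L}=\mathscr L/\varpi$.*

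1. *$\mathrm H^j(\bar{\mathbb H},\bar{\mathscr L})=0$ and $\mathrm H^j(\hat{\mathbb H},\mathscr L)=0$ for $j>0$.*
2. *Every section of $\bar{\mathscr L}$ on an irreducible component of $\bar{\mathbb H}$ extends to $\bar{\mathbb H}$. In particular $\bar{\mathscr L}$ is globally generated.*
3. *$\mathrm H^0(\hat{\mathbb H},\mathscr L)/\varpi=\mathrm H^0(\bar{\mathbb H},\bar{\mathscr L})$.*

This covers the scalar holomorphic discrete series, including its twists by the isotypic parts of the first covering.

**Corollary C.** *Let $n=3$, $p\ge5$ and $q\ge7$. An equivariant line bundle on $\hat{\mathbb H}$ of weight at most $-3$ has the same generic fibre as a good one.*

The most interesting case is weight $-2$. A smooth compact quotient $X$ of $\mathbb H$ has $c_1^2=9\chi(\mathscr O_X)$ by [Mu]. By Riemann–Roch, a bundle of weight $w$ on $X$ has Euler characteristic $\frac12(w+1)(w+2)\chi(\mathscr O_X)$. This vanishes at $w=-2$, so it gives no sections. Write $\pi(\mathscr L)$ for the continuous dual of $\mathrm H^0(\bar{\mathbb H},\bar{\mathscr L})$.

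**Theorem D.** *Let $n=3$, and let $\mathscr L$ be a good equivariant bundle of weight $-2$ with continuous action.*

1. *$\pi(\mathscr L)$ is a nonzero smooth representation of $[G]_3$. It has a resolution of length two by compact inductions of finite-dimensional representations.*
2. *It is generated by an eigenvector of the affine pro-$p$ Iwahori–Hecke algebra with supersingular character. Its coinvariants under the unipotent radical of any proper parabolic subgroup vanish. Every irreducible admissible quotient of $\mathrm{ind}_{[G]_3}^G\pi(\mathscr L)$ is supersingular.*
3. *It is the reduction of the unit ball of a unitary Banach representation $\Pi(\mathscr L)$. There is an equivariant map $\mathrm H^0(\mathbb H,\mathscr L[1/p])^\vee\to\Pi(\mathscr L)$ with dense image.*

*If $q=p$, every regular Weyl orbit of characters of the finite torus is obtained in (2).*

**Remark.**

* Theorem D is weaker than Junger's theorem for $\mathrm{GL}_2(\mathbb Q_p)$ in one respect: we do not prove that $\pi(\mathscr L)$ is irreducible or admissible. In view of [FLLMR], we do not expect it to be.
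* We do not construct admissible quotients of $\pi(\mathscr L)$, and we do not attach a Galois representation to $\Pi(\mathscr L)$.
* We prove no vanishing theorem for $n\ge4$, although the criterion of Proposition 4.1 holds for all $n$.

To prove Theorem B, we add the components of $\bar{\mathbb H}$ one at a time, a method that goes back to [Te] and [GK2]. We order them so that each new component meets the earlier ones either along the total transform of a line or along one exceptional curve. This reduces the problem to line bundles on a complete intersection in $\mathbb P^2\times\mathbb P^2$. The necessity of the congruence in Theorem A is proved as in [Ju].

### Notations

We write $\mathcal O$, $\varpi$ and $\mathbb F=\mathbb F_q$ for the integers, a uniformizer and the residue field of $K$. The ring $\breve{\mathcal O}$ is the completed maximal unramified extension of $\mathcal O$, with fraction field $\breve K$ and residue field $\bar{\mathbb F}$. All spaces are taken over these bases.

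We put $G^0=\{g:v(\det g)=0\}$, so that $[G]_n=G^0\times\varpi^{\mathbb Z}$. Theorem A imposes no continuity condition. An action on $\mathscr L$ is called *continuous* if, for every quasi-compact open $U$ and every $t$, some open subgroup acts trivially on $\mathrm H^0(U,\mathscr L/\varpi^t)$.

## 1. Conventions on Drinfeld's symmetric space

The facts in this section are standard; see [It] and [GK2].

### 1.1. The Bruhat–Tits building

Let $V=K^n$ be the space of linear forms on $\mathbb P^{n-1}$. The vertices of the building $\mathcal{BT}$ are the homothety classes of lattices in $V$. The *index* of a lattice is its colength relative to $\mathcal O^n$, and the *type* of a vertex is the index modulo $n$. A chamber is a decreasing chain $(M_i)_{i\in\mathbb Z}$, with $M_i$ of index $i$ and $M_{i+n}=\varpi M_i$.

The building is contractible, and a chamber is a strict fundamental domain for $G^0$. Fix a standard chamber. Let $I\subset G^0$ be its stabilizer, and let $P_j\cong \mathrm{GL}_n(\mathcal O)$ be the stabilizers of its vertices. Then $G^0$ is the amalgam of the $P_j$ along their intersections [BH, II.12]. The group $I$ acts on $M_i/M_{i+1}$ by a character $\varepsilon_i$.

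### 1.2. The integral model and its special fibre

Given a chamber, choose $e_i\in M_i\setminus M_{i+1}$ with $e_{i+n}=\varpi e_i$, and put $t_i=e_i/e_{i-1}$. The corresponding affine chart of $\hat{\mathbb H}$ is the open subset of
$$\mathrm{Spf}\ \breve{\mathcal O}\langle t_0,\dots,t_{n-1}\rangle/(t_0\cdots t_{n-1}-\varpi)$$
on which $\ell/e_i$ is invertible for all $i$ and all $\ell\in M_i\setminus M_{i+1}$. The chart of a face is obtained by inverting the $t_i$ of the omitted types.

The scheme $\bar{\mathbb H}$ has simple normal crossings. Its closed strata are smooth, connected and projective, and they correspond to the simplices of $\mathcal{BT}$. The component $B_{M_i}$ has local equation $t_i=0$. We let $D_i$ be the sum of all components of type $i$.

For an $\mathbb F$-vector space $U$ of linear forms, let $B(U)$ be the successive blow-up of $\mathbb P(U)$ along all its rational linear subspaces. Each $0\neq W\subsetneq U$ gives a divisor $E_W\cong B(W)\times B(U/W)$ lying over the zero locus of $W$. Two such divisors meet exactly when the subspaces are nested. The group $\mathrm{Pic}\,B(U)$ has as a basis the hyperplane class $H$ and the $E_W$ with $\dim W\ge2$. The forms in $W$ define a morphism $B(U)\to\mathbb P(W)$, and the pull-back of its hyperplane class is
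$$H-\sum_{W'\supset W}E_{W'}. \tag{2}$$

We have $B_M=B(M/\varpi M)$, and $B_M\cap B_{M'}=E_{M'/\varpi M}$ for $\varpi M\subsetneq M'\subsetneq M$. Every stratum is a product of varieties $B(U)$.

The face omitting only the type $i$ gives the line $\mathbb P(M_{i-1}/M_{i+1})$, which we call a *minimal curve of cotype $i$*. It meets $D_i$ transversally in its $q+1$ rational points. We write $x$ for the point of $\bar{\mathbb H}$ attached to the standard chamber, and $B_j$, $C_i$ for the components and minimal curves through $x$.

## 2. Equivariant bundles

A line bundle *has degrees* $k=(k_i)$ if it has degree $k_i$ on every minimal curve of cotype $i$. Let $(\mathbf e_i)_{i\in\mathbb Z/n}$ be the standard basis of $\mathbb Z^n$.

### 2.1. Examples

On the chart of a chamber, $M_i$ generates the lattice $\mathscr O e_i\subset\mathscr O(1)$. On the chart of a face, this is the lattice generated by $M_j$, where $j\le i$ is the largest index present in the face. These lattices therefore glue to a line bundle $\mathscr T_i$, and $\mathscr T_i=\mathscr T_{i-1}(-D_i)$.

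The bundle $\mathscr T_i$ is $G^0$-equivariant, and we let $\varpi\in[G]_n$ act trivially. The group $I$ acts on its fibre at $x$ by $\varepsilon_i$. Put $\omega_i=\mathscr T_i^{-1}$; up to isomorphism it depends only on $i$ modulo $n$.

**Lemma 2.1.** *We have*
$$\deg\omega_i=q\mathbf e_i-\mathbf e_{i+1},\qquad \deg \mathscr O(D_i)=q(\mathbf e_i-\mathbf e_{i-1})-(\mathbf e_{i+1}-\mathbf e_i).$$
*All degrees of $\Omega^{n-1}(\log)$ equal $q-1$.*

*Proof.* Let $C$ be a minimal curve of cotype $i$. For $j\not\equiv i-1,i$, the bundle $\mathscr T_j|_C$ is generated by the line $M_j/M_{j+1}$, so it is trivial. The bundle $\mathscr T_{i-1}|_C$ is the tautological quotient of $M_{i-1}/M_{i+1}$, of degree $1$. Hence $\mathscr T_i|_C$ has degree $1-(q+1)=-q$. This gives the first formula, and the second follows from $\mathscr O(D_i)=\omega_i\otimes\omega_{i-1}^{-1}$.

By taking residues, $\Omega^{n-1}(\log)|_C$ is $\Omega^1_C$ with $q+1$ logarithmic poles, which has degree $q-1$. ∎

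For $a\in\mathbb Z^n$ put $\omega^a=\bigotimes\omega_i^{a_i}$, so that $\deg_i\omega^a=qa_i-a_{i-1}$. Given $k\in\mathbb Z^n$ and a type $j$, the system
$$qa_i-a_{i-1}=k_i\qquad(i\ne j) \tag{3}$$
has exactly one integral solution for each choice of $a_{j-1}\in\mathbb Z$.

### 2.2. Line bundles on the integral model

**Lemma 2.2.** *A line bundle on a stratum is trivial if it has degree $0$ on all minimal curves of that stratum.*

*Proof.* The strata are products of the rational varieties $B(U)$, so it suffices to treat $B(U)$. Write the class as $m_UH-\sum_{\dim W\ge2} m_WE_W$, and suppose that it is nonzero. Choose $W\subset U$ of minimal dimension with $m_W\ne0$.

Restrict the class to $B(W)\times\{z\}\subset E_W$, where $z$ is a point stratum of $B(U/W)$; if $W=U$, take $B(U)$ itself. The $E_{W'}$ with $W'\not\subset W$ restrict trivially, and so does $H$ when $W\neq U$. By (2) and the minimality of $W$, the restriction is $m_W$ times the hyperplane class of $B(W)$. This has nonzero degree on a minimal curve mapping onto a rational line of $\mathbb P(W)$, a contradiction. ∎

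**Proposition 2.3.** *We have $\mathscr O(\hat{\mathbb H})=\breve{\mathcal O}$ and $\mathrm{Pic}(\hat{\mathbb H})\cong\mathrm{Pic}(\bar{\mathbb H})$. For every $k\in\mathbb Z^n$ there is a line bundle with degrees $k$, and it is unique up to isomorphism.*

*Proof.* Each stratum $Z$ has $\mathrm R\Gamma(Z,\mathscr O)=\bar{\mathbb F}$. The Mayer–Vietoris resolution by the strata therefore identifies $\mathrm H^*(\bar{\mathbb H},\mathscr O)$ with the cohomology of $\mathcal{BT}$, which is $\bar{\mathbb F}$ in degree $0$ and zero otherwise. Line bundles and their isomorphisms thus lift through the successive thickenings modulo $\varpi^t$. This proves the first sentence.

A line bundle on a scheme with simple normal crossings is given by line bundles on the components, together with isomorphisms on the double intersections satisfying the cocycle condition. On each component of type $j$, take the restriction of $\omega^a$ for a solution $a$ of (3). By Lemma 2.2 this is the only possible class, and these bundles are isomorphic on the double intersections.

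The isomorphisms are unique up to $\bar{\mathbb F}^\times$. So the obstruction to gluing lies in $\mathrm H^2(\mathcal{BT},\bar{\mathbb F}^\times)$, and the gluings are classified by $\mathrm H^1(\mathcal{BT},\bar{\mathbb F}^\times)$. Both groups vanish. ∎

### 2.3. Classification

**Proposition 2.4.** *The bundle $\bar{\mathscr L}$ on $\bar{\mathbb H}$ with degrees $k$ admits an action of $G^0$ if and only if $\sum k_i\equiv0\pmod{q-1}$. For any such action, the finite torus acts on the fibre at $x$ by a character $\prod\varepsilon_i^{-b_i}$ with*
$$b_i-b_{i-1}\equiv k_i\pmod{q-1}\qquad\text{for all }i. \tag{4}$$

*Proof.* Suppose an action is given. On $B_j$ the bundle is isomorphic to $\omega^a$, with $a$ as in (3), and the two actions of $P_j$ differ by a character $P_j\to\bar{\mathbb F}^\times$. This character factors through the determinant, because the abelianization of $\mathrm{SL}_n(\mathcal O)$ is a $p$-group. So $b_i-a_i$ is independent of $i$ modulo $q-1$, and (3) gives (4) for $i\ne j$. Varying $j$ gives (4) for all $i$, and summing gives the congruence.

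Conversely, assume the congruence and choose $b$ satisfying (4). The class of $\bar{\mathscr L}$ is $G^0$-invariant by Proposition 2.3. The automorphisms of $\bar{\mathscr L}$ covering elements of $G^0$ therefore form a central extension of $G^0$ by $\bar{\mathbb F}^\times$. Over $P_j$, restriction identifies it with the corresponding extension for $\bar{\mathscr L}|_{B_j}$.

Solve (3) with $a_{j-1}\equiv b_{j-1}$. Then $a_i\equiv b_i$ for all $i$. The action on $\omega^a|_{B_j}$ gives a splitting $s_j$ over $P_j$, for which $I$ acts at $x$ by $\prod\varepsilon_i^{-b_i}$. On $P_j\cap P_l$, the splittings $s_j$ and $s_l$ differ by a character that is trivial on $I$. This parahoric subgroup is generated by the conjugates of $I$ that it contains, so $s_j=s_l$ there. Since $G^0$ is the amalgam of the $P_j$, the extension splits. ∎

*Proof of Theorem A.* By Proposition 2.3, the kernel of the degree map consists of the actions on the trivial bundle, and these are the characters. By Proposition 2.4, the image satisfies the congruence. Since $\omega_0$ has weight $-1$, it remains to construct an action on the bundle $\mathscr L$ with degrees $k$ when $\sum k_i=0$.

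Put $N=q^n-1$. Lemma 2.1 gives
$$N(\mathbf e_i-\mathbf e_{i-1})=\sum_{r=0}^{n-1}q^{n-1-r}\deg\mathscr O(D_{i+r}).$$
We may therefore fix an isomorphism $\mathscr L^{N}\cong\mathscr O(D)$, where $D$ is an integral combination of the $D_i$.

Let $(\bar\varphi_g)$ be the action on $\bar{\mathscr L}$ constructed in Proposition 2.4. The lifts $\varphi_g$ of $\bar\varphi_g$ to $\mathscr L$ form a torsor under $1+\varpi\breve{\mathcal O}$. For each lift, $\varphi_g^{N}$ differs from the natural action of $g$ on $\mathscr O(D)$ by a scalar. As $1+\varpi\breve{\mathcal O}$ is uniquely $N$-divisible, exactly one lift makes this scalar a Teichmüller representative. By uniqueness, these lifts form an action of $G^0$. We let $\varpi$ act trivially.

Finally, suppose that $\mathscr L$ is $G$-equivariant. The element $e_i\mapsto e_{i+1}$ of $G$ fixes $x$ and permutes the types cyclically. So all the $k_i$ are equal, and all the $b_i$ are congruent. By (4), $q-1$ divides $k_i$. Thus $\mathscr L$ has the degrees of a power of $\Omega^{n-1}(\log)$, and differs from that power by a character. ∎

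The actions just constructed are continuous. This is visible in the charts for $\omega_i$, for $\mathscr O(D)$ and for $\bar\varphi_g$. It then follows for $\varphi_g$ from the uniqueness of $N$-th roots congruent to $1$.

## 3. Line bundles on a component when $n=3$

Here $B$ is the blow-up of $\mathbb P^2$ at its rational points. These points are cut out, with their reduced structure, by the $2\times2$ minors of the matrix with rows $(x_i)$ and $(x_i^q)$. Hence $B$ is the complete intersection
$$\sum x_iy_i=0,\qquad \sum x_i^qy_i=0$$
in $\mathbb P^2\times\mathbb P^2$. This is its usual description as a Deligne–Lusztig variety; see [La].

The bundle $\mathscr O_B(c,b)$ has degree $c$ on the strict transforms of the rational lines and degree $b$ on the exceptional curves. On a component of type $j$, these curves have cotypes $j+1$ and $j+2$ respectively. By Lemma 2.2, a bundle with degrees $k$ therefore restricts to
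$$\mathscr O_B(k_{j+1},k_{j+2}). \tag{5}$$

**Proposition 3.1.** *Let $c\ge-1$ and $b\ge0$, and suppose that $q-1-c\le N\le b$ for some $N\in\mathcal N$. Then $\mathrm H^j(B,\mathscr O_B(c,b))=0$ for $j>0$.*

*Proof.* Consider the Koszul resolution
$$0\to\mathscr O(c-q-1,b-2)\to\mathscr O(c-1,b-1)\oplus\mathscr O(c-q,b-1)\to\mathscr O(c,b)\to\mathscr O_B(c,b)\to0 .$$
All twists on the second factor are at least $-2$, and so are $c$ and $c-1$. The only higher cohomology of the three terms on the left is therefore the $\mathrm H^2$ of $\mathscr O(c-q-1,b-2)$ and of $\mathscr O(c-q,b-1)$. It follows that $\mathrm H^2(B,\mathscr O_B(c,b))=0$, and that $\mathrm H^1(B,\mathscr O_B(c,b))$ is the cokernel of multiplication by $f=\sum x_iy_i$ between these two groups.

Put $m=q-c-3$. Let $S^m$ be the space of forms of degree $m$ in $x$, and let $D^e$ be the dual of the space of forms of degree $e$ in $y$. By Serre duality we must show that
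$$f:S^m\otimes D^{e}\to S^{m+1}\otimes D^{e-1}$$
is injective for $e=b-1$, where the $y_i$ act by contraction. This is clear if $m<0$. Otherwise $2\le m+2\le N\le b$.

Contraction by a monomial in $y$ commutes with $f$. A nonzero element of $S^m\otimes D^{b-1}$ has a nonzero contraction by some monomial of degree $b-N$. It therefore suffices to prove injectivity for $e=N-1$. Note that then $m<e$.

Let $\mathscr Q$ be the cokernel of $(x_i):\mathscr O(-1)\to\mathscr O^3$ on $\mathbb P^2$. It has rank two, and $\mathscr Q^\vee\cong \mathscr Q(-1)$. There is an exact sequence
$$0\to (D^{e-1})^\vee\otimes\mathscr O(-1)\xrightarrow{\,f\,}(D^{e})^\vee\otimes\mathscr O\to\mathrm{Sym}^e\mathscr Q\to0. \tag{6}$$
Dualizing, the kernel to be computed is $\mathrm H^0\big((\mathrm{Sym}^e\mathscr Q)^\vee(m)\big)$.

In a local monomial basis, the natural map $(\mathrm{Sym}^e\mathscr Q)^\vee\to\mathrm{Sym}^e(\mathscr Q^\vee)$ is diagonal with entries $\binom er$. Since $e=ap^t-1$ with $1\le a\le p$, Lucas's theorem shows that these entries are prime to $p$. The kernel is thus $\mathrm H^0\big((\mathrm{Sym}^e\mathscr Q)(m-e)\big)$. This vanishes by (6), because $m-e<0$ and line bundles on $\mathbb P^2$ have no $\mathrm H^1$. ∎

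**Remark 3.2.** The condition involving $\mathcal N$ comes from the non-standard cohomology of line bundles on the flag variety of $\mathrm{SL}_3$, found by Griffith [Gr]. A general positivity theorem cannot replace the computation, since Kawamata–Viehweg vanishing fails on $B$ [CT].

## 4. Mod $p$ cohomology of equivariant bundles

### 4.1. Vanishing theorems

For a nonzero subspace $A\subset M/\varpi M$, put $\Delta_A=\sum_{W\supset A}E_W$, a divisor on $B_M$. It is zero if $A=M/\varpi M$.

**Proposition 4.1.** *Let $n\ge2$, and let $\mathscr L$ be a line bundle on $\hat{\mathbb H}$ such that*
$$\mathrm H^j\big(B_M,\bar{\mathscr L}(-\Delta_A)\big)=0\qquad\text{for all } j>0,\ \text{all } M \text{ and all } A\neq0.$$
*Then $\bar{\mathscr L}$ and $\mathscr L$ have no higher cohomology. Moreover the maps*
$$\mathrm H^0(\hat{\mathbb H},\mathscr L)\to\mathrm H^0(\bar{\mathbb H},\bar{\mathscr L})\to \mathrm H^0(B_M,\bar{\mathscr L})$$
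*are both surjective, for every $M$.*

*Proof.* Fix any lattice $M^\circ$. Each vertex has a unique representative $M$ with $M^\circ\subset M$ and $M^\circ\not\subset\varpi M$. Define its height to be the length of $M/M^\circ$, and let $A\neq0$ be the image of $M^\circ$ in $M/\varpi M$.

Consider a neighbour, given by $\varpi M\subsetneq M'\subsetneq M$. If $M'\supset M^\circ$, then $M'$ is its chosen representative, and its height is smaller. Otherwise its chosen representative is $\varpi^{-1}M'$, and its height is larger. So the neighbours of smaller height correspond exactly to the subspaces $W\supset A$, and no neighbour has the same height.

There are finitely many vertices of each height. Enumerate the vertices by non-decreasing height, and let $Y_r$ be the union of the first $r$ components. If $B_M$ is the $r$-th component, it meets $Y_{r-1}$ along $\Delta_A$. We get an exact sequence
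$$0\to\bar{\mathscr L}|_{B_M}(-\Delta_A)\to\bar{\mathscr L}|_{Y_r}\to\bar{\mathscr L}|_{Y_{r-1}}\to0 .$$
By induction, $\bar{\mathscr L}|_{Y_r}$ has no higher cohomology, and the restriction maps $\mathrm H^0(Y_r,\bar{\mathscr L})\to \mathrm H^0(Y_{r-1},\bar{\mathscr L})$ are surjective.

Every chart of $\bar{\mathbb H}$ lies in $Y_r$ for $r$ large. The Čech complex of $\bar{\mathscr L}$ for the cover by charts is therefore the inverse limit of the Čech complexes of the $\bar{\mathscr L}|_{Y_r}$, with surjective transition maps. By Mittag-Leffler, $\bar{\mathscr L}$ has no higher cohomology, and its global sections surject onto those over $Y_1=B_{M^\circ}$.

Finally, apply the same argument to the sequences
$$0\to\bar{\mathscr L}\to\mathscr L/\varpi^{t+1}\to\mathscr L/\varpi^t\to0 .$$
This gives the assertions about $\mathscr L$. ∎

*Proof of Theorem B.* By (5), the restriction of $\bar{\mathscr L}$ to a component is $\mathscr O_B(c,b)$, where $b,c\ge0$ and $q-c\le N\le b$ for some $N\in\mathcal N$. This bundle is globally generated. It remains to check the hypothesis of Proposition 4.1, and there are three cases.

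If $\dim A=3$, then $\Delta_A=0$, and Proposition 3.1 applies to $(c,b)$.

If $\dim A=1$, then $\Delta_A$ is the total transform of a rational line. So $\bar{\mathscr L}(-\Delta_A)=\mathscr O_B(c-1,b)$, and Proposition 3.1 applies again.

If $\dim A=2$, then $\Delta_A=E_A$ is an exceptional curve. Choose a line $A'\subset A$. The divisor $R=\Delta_{A'}-E_A$ consists of the strict transform $E_{A'}$ and $q$ disjoint exceptional curves, each meeting $E_{A'}$ once. We have exact sequences
$$0\to\bar{\mathscr L}(-\Delta_{A'})\to\bar{\mathscr L}(-E_A)\to\bar{\mathscr L}(-E_A)|_R\to0,$$
$$0\to\mathscr O_{\mathbb P^1}(b-1)^{\oplus q}\to\bar{\mathscr L}(-E_A)|_R\to\mathscr O_{E_{A'}}(c-1)\to0 .$$
Since $b,c\ge0$, the sheaf on $R$ has no higher cohomology. The previous case then gives the vanishing for $\bar{\mathscr L}(-E_A)$. ∎

*Proof of Corollary C.* Let $\mathscr L$ have weight $-m$, with $m\geq3$. The degrees of the $D_j$ span the real hyperplane $\sum k_i=0$. By Lemma 2.1 we may therefore write
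$$k_i=\tfrac{m(q-1)}3+q(\theta_i-\theta_{i+1})+(\theta_i-\theta_{i-1}),\qquad\theta_j\in\mathbb R .$$
Twisting by the $D_j$ changes the $\theta_j$ by arbitrary integers and preserves the generic fibre. Three points of $\mathbb R/\mathbb Z$ lie in an arc of length $2/3$, so we may assume that $|\theta_i-\theta_j|\le2/3$ for all $i,j$. Then
$$k_i\ge\frac{q-5}3\geq0,\qquad k_i+k_{i+1}=m(q-1)-k_{i+2}\ge\frac{4q-8}3 .$$
Our hypotheses give $q(p-3)>2p$, which says that $(4q-8)/3>q-2+q/p$. As $k_i+k_{i+1}$ is an integer, (1) holds. ∎

### 4.2. A resolution by compact inductions

From now on $n=3$, and $\mathscr L$ is good and equivariant, with continuous action. We topologize spaces of global sections by the kernels of restriction to quasi-compact opens.

**Proposition 4.2.** *The representation $\pi(\mathscr L)$ is smooth and nonzero, and its full linear dual is $\mathrm H^0(\bar{\mathbb H},\bar{\mathscr L})$. If $Q_i\subset G^0$ is the stabilizer of $C_i$, there is an exact sequence*
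$$0\to \text{c-ind}_{I\varpi^{\mathbb Z}}^{[G]_3}(\bar{\mathscr L}|_x)^\vee\to\bigoplus_i \text{c-ind}_{Q_i\varpi^{\mathbb Z}}^{[G]_3}\mathrm H^0(C_i,\bar{\mathscr L})^\vee\to\bigoplus_j \text{c-ind}_{P_j\varpi^{\mathbb Z}}^{[G]_3}\mathrm H^0(B_j,\bar{\mathscr L})^\vee\to\pi(\mathscr L)\to0 .$$

*Proof.* The bundle $\bar{\mathscr L}$ has no higher cohomology on $\bar{\mathbb H}$, on the components, or on the minimal curves. Orient the simplices using the types. The Mayer–Vietoris resolution then gives an equivariant exact sequence
$$0\to \mathrm H^0(\bar{\mathbb H},\bar{\mathscr L})\to\prod_B\mathrm H^0(B,\bar{\mathscr L})\to\prod_C\mathrm H^0(C,\bar{\mathscr L})\to\prod_z\bar{\mathscr L}|_z\to0 ,$$
where the products run over the strata of dimensions $2$, $1$ and $0$. All factors are finite-dimensional, so all terms are linearly compact. Taking continuous duals gives the resolution and the biduality. Non-vanishing follows from Theorem B(2). ∎

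### 4.3. Supersingularity in weight $-2$

Suppose in addition that $\sum k_i=2(q-1)$. Goodness implies $k_i+k_{i+1}\ge q$ for all $i$, and hence
$$2\le k_i\le q-2 .$$
Let $v\in\pi(\mathscr L)$ be evaluation at $x$, for some basis of the fibre. It is nonzero by Theorem B(2). It is fixed by the pro-$p$ Iwahori subgroup $I_1$, and $I$ acts on it by $\xi=\prod\varepsilon_i^{b_i}$. By (4) the $b_i$ are pairwise distinct modulo $q-1$, so $\xi$ is regular.

**Lemma 4.3.** *The vector $v$ generates $\pi(\mathscr L)$ under $G^0$.*

*Proof.* By biduality, it suffices to show that a section vanishing at all point strata is zero. Such a section has $q+1>k_i$ zeros on each minimal curve, so it vanishes on all these curves.

On a component, it is given by a form on $\mathbb P^2$ of degree $c+(q+1)b\le q^2-4$. This form vanishes on all $q^2+q+1$ rational lines, so it is zero. ∎

Let $U_i\subset I_1$ be the affine simple root subgroup attached to $C_i$. It acts on $C_i\setminus\{x\}\cong\mathbb A^1$ through the translations by $\mathbb F$. Trivialize $\bar{\mathscr L}$ on this affine line by a section vanishing to order $k_i$ at $x$; this section is $U_i$-invariant. Then $\mathrm H^0(C_i,\bar{\mathscr L})$ is the space of polynomials of degree at most $k_i$, on which $U_i$ acts by translation.

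Let $n_i\in Q_i$ lift the simple affine reflection, and let $T_i$ be the Hecke operator of $I_1n_iI_1$.

**Lemma 4.4.** *For each $i$ we have $T_iv=0$, and $v$ lies in the span of the $(u-1)\pi(\mathscr L)$ for $u\in U_i$.*

*Proof.* Up to a scalar, $T_iv$ sends a section with restriction $f$ to $\sum_{a\in\mathbb F}f(a)$. This sum is zero because $\deg f\le q-2$.

For the second claim, it suffices to show that evaluation at $x$ kills $\mathrm H^0(C_i,\bar{\mathscr L})^{U_i}$. An invariant polynomial of degree less than $q$ is constant. The corresponding section vanishes at $x$, since $k_i>0$. ∎

**Proposition 4.5.** *If $U$ is the unipotent radical of a proper parabolic subgroup of $G$, then $\pi(\mathscr L)_U=0$. Every irreducible admissible quotient of $\mathrm{ind}_{[G]_3}^G\pi(\mathscr L)$ is supersingular.*

*Proof.* We may assume that the parabolic subgroup $P$ is standard. We have $G^0=\bigcup_{w\in\mathfrak S_3}(P\cap G^0)wI$. By Lemma 4.3, it suffices to show that each $wv$ dies in the coinvariants.

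The gradients of the three affine simple roots span the root space and sum to zero. One of them therefore pairs positively with a cocharacter defining $w^{-1}Pw$. For this $i$ we have $wU_iw^{-1}\subset U$, and Lemma 4.4 shows that $wv$ dies.

For the second assertion we use two results of Ollivier [Ol, §5] on the pro-$p$ Iwahori–Hecke algebra of $\mathrm{GL}_n(K)$:

* a simple module is supersingular if it contains a character of the affine subalgebra other than a twist of the trivial or sign character;
* an irreducible admissible representation is supersingular if its $I_1$-invariants contain a supersingular module.

By Lemma 4.4, $v$ spans a character of the affine subalgebra. Since $\xi$ is regular, this character is not a twist of the trivial or sign character.

By Lemma 4.3, the image of $v$ in a nonzero quotient is nonzero. In an admissible quotient it generates a finite-dimensional Hecke module, whose restriction to the affine subalgebra is a sum of conjugates of this character. Any simple submodule is therefore supersingular, and the result follows. ∎

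### 4.4. Banach representations and proof of Theorem D

Parts (1) and (2) of Theorem D are Proposition 4.2 and §4.3. We now prove (3).

Put $S_t=\mathrm H^0(\hat{\mathbb H},\mathscr L/\varpi^t)$. Restriction to a quasi-compact open factors through the schematic closure of that open, which is proper over $\breve{\mathcal O}/\varpi^t$. The image of the restriction map thus has finite length. By the sheaf axiom, $S_t$ is the inverse limit of these images, so it is pseudocompact.

Theorem B gives exact sequences
$$0\to S_s\xrightarrow{\varpi^t} S_{s+t}\to S_t\to0 .$$
The continuous dual with values in $\breve K/\breve{\mathcal O}$ is exact on pseudocompact modules. The duals $\pi_t$ of the $S_t$ are therefore smooth representations, with $\pi_1=\pi(\mathscr L)$, and they fit into exact sequences
$$0\to\pi_t\to\pi_{s+t}\to\pi_s\to0 .$$
Hence $\Pi^\circ=\varprojlim\pi_t$ is torsion-free and $\varpi$-adically complete, and $\Pi^\circ/\varpi=\pi(\mathscr L)$. It is the continuous $\breve{\mathcal O}$-dual of $\mathrm H^0(\hat{\mathbb H},\mathscr L)=\varprojlim S_t$. We set $\Pi(\mathscr L)=\Pi^\circ[1/p]$.

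A continuous linear form on the Fréchet space $\mathrm H^0(\mathbb H,\mathscr L[1/p])$ is bounded by a multiple of the sup norm on some quasi-compact open. Its restriction to $\mathrm H^0(\hat{\mathbb H},\mathscr L)$ is thus an element of $\Pi(\mathscr L)$. This defines the map in (3).

The image contains the evaluations at $\breve{\mathcal O}$-points of $\hat{\mathbb H}$. Their reductions are the evaluations at the smooth points of $\bar{\mathbb H}$. These separate sections, so they span $\pi(\mathscr L)$. The image is therefore dense.

Finally, let $q=p$, and let $\prod\varepsilon_i^{b_i}$ be a regular character. Define $k_i\in[1,p-2]$ by (4). The sum of the $k_i$ is either $p-1$ or $2(p-1)$, and transposing two of the $b_i$ exchanges the two cases. So, within the Weyl orbit, we may assume that the sum is $2(p-1)$. Then $k_i+k_{i+1}\ge p$ for all $i$, which is (1). The construction of §2.3 gives a good bundle of weight $-2$ with continuous action, whose vector $v$ has the character $\prod\varepsilon_i^{b_i}$. ∎
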